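\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\cstar}{\ensuremath{\text{C}^{*}}-}
\renewcommand{\AA}{\mathcal{A}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}

\begin{document}

\title[Isomorphisms of Triangular Algebras]
{Closed Vectors and Algebraic Isomorphisms of Triangular Operator Algebras}
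\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Triangular AF algebras, \cstar diagonals, algebraic isomorphisms,
invariant linear manifolds}
\thanks{2020 {\itshape Mathematics Subject Classification}
Primary: 47L40; Secondary 47L55, 46H40, 46L05}

\begin{abstract}
Gardner deduced from Kadison's transitivity theorem that algebraically
isomorphic \cstar algebras are $*$-isomorphic. We prove the corresponding
theorem for triangular AF algebras: if two of them are algebraically
isomorphic, then they are isometrically isomorphic. This settles a problem of
Power from 1992. A solution published in 2001 was later reported by two of its
authors to contain a gap.

More generally, every algebraic isomorphism between triangular subalgebras of
\cstar diagonals is bounded and induces a homeomorphic isomorphism of their
coordinate systems. This supplies the continuity left open by Donsig and Pitts,
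and requires neither separability nor nuclearity. For algebras spanned by their
normalizers we obtain a completely isometric isomorphism whenever the twists
are trivial or the algebras are strongly maximal. An example shows that this
can fail for general twists.
\end{abstract}
\maketitle

A theorem of Gardner \cite{Gar} asserts that two \cstar algebras which are
isomorphic as complex algebras are $*$-isomorphic. Behind it lies Kadison's
transitivity theorem \cite{Kad}, which identifies the Hilbert space of an
irreducible representation with a quotient of the algebra by a left ideal, and
so allows an algebraic isomorphism to transport it. Which non-selfadjoint
operator algebras are equally rigid? Weakly closed triangular algebras are not.
By Davidson's similarity theorem \cite{Dav}, the nest algebras given by the
natural order on $\ell^2(\bbQ)$ and on $\ell^2(\bbQ)\oplus L^2(\bbR)$ are
similar, although their diagonals are not isomorphic.

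For triangular AF (TAF) algebras the question is an old one. These algebras are
classified up to isometric isomorphism by their spectrum, a partial order with
an \'etale topology; see Power \cite{Pow90,Pow92} and, for the basic theory,
Peters, Poon and Wagner \cite{PPW}. Muhly and Solel \cite{MS} and Muhly, Qiu
and Solel \cite{MQS} developed the isometric theory for subalgebras of nuclear
groupoid \cstar algebras. Power asked whether the spectrum remains an invariant
when the isomorphism is not assumed isometric \cite[Problem~7.8]{Pow92}.
Donsig, Hudson and Katsoulis \cite{DHK} proved that algebraic isomorphisms of
limit algebras are bounded, and answered the question for algebras generated by
their order preserving normalizers. A general affirmative answer was published
by Donsig, Pitts and Power \cite{DPP}, but Donsig and Pitts subsequently
reported a gap in the proof \cite{DP}.

The paper \cite{DP} contains the strongest results known to us. It treats
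triangular subalgebras of Kumjian's \cstar diagonals \cite{Kum}, where the
invariant is a \emph{coordinate system}, consisting of the spectrum together
with a line bundle over it. Donsig and Pitts show that a bounded isomorphism
induces an algebraic isomorphism of coordinate systems. They prove this map
continuous under further hypotheses, for instance when one diagonal is carried
onto the other, and leave the general case open. Continuity is essential for
classification, since the algebra is recovered from the continuous sections of
the bundle. (The recent rigidity results for algebras with commutative
diagonals in \cite{KMWY} concern a different passage, from stable isomorphism
to isomorphism.)

We prove here that the induced map is always a homeomorphism
(Theorem~\ref{T:main}). It follows that algebraically isomorphic TAF algebras
are isometrically isomorphic (Corollary~\ref{C:TAF}). The same holds for many
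algebras which are far from AF, such as analytic crossed products by free
actions of arbitrary discrete groups.

The method comes from the work of Donsig, Hopenwasser and Pitts \cite{DHP} on
non-selfadjoint versions of the transitivity theorem. They call a vector $\xi$
\emph{closed} for an algebra $\AA$ when the linear manifold $\AA\xi$ is closed.
To produce closed vectors for a TAF algebra acting on an orbit, they cut a
target vector into finitely supported pieces, lift each piece to the algebra
with control of the norm, and sum the resulting series. This argument applies
to each basis vector of each orbit representation of a triangular algebra, and
the singly generated modules so obtained take the place of the irreducible
representations in Gardner's theorem. An isomorphism is implemented on each of
them by an invertible operator. We have no information on how these operators
vary from one orbit to another. However, since the basis vectors are closed,
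the image of a basis vector is a column of an element of the algebra, and the
columns of that element do vary continuously. Comparing supports then shows
that, near any point of the spectrum, a local section for the first topology
lies below a local section for the second. The inverse isomorphism gives the
opposite inequality, and antisymmetry of the order forces the two to agree.

Section one carries this out for triangular subalgebras of \cstar diagonals.
In section two we specialize to algebras spanned by their normalizers, TAF
algebras among them, and construct isometric isomorphisms.

Let us fix notation. An \emph{algebraic isomorphism} is a complex linear,
multiplicative bijection. We describe \cstar diagonals in coordinates; the
facts in this paragraph and the next can be found in \cite{Kum,Ren80,Ren08}.
Let $X$ be a compact Hausdorff space and let $G\subseteq X\times X$ be an
equivalence relation, with a topology making it a locally compact Hausdorff
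\'etale groupoid. Thus $r(x,y)=x$ and $s(x,y)=y$ are local homeomorphisms, and
the diagonal is a closed and open copy of $X$. A \emph{bisection} is an open
subset of $G$ on which $r$ and $s$ are injective. A \emph{twist} is a Fell line
bundle $L$ over $G$. Its fibres $L_{xy}$ are one dimensional Hilbert spaces,
$L|_X=X\times\bbC$, and there is a continuous associative product
$L_{xy}\times L_{yz}\to L_{xz}$ and a continuous involution $L_{xy}\to L_{yx}$,
with $|\lambda\mu|=|\lambda||\mu|$ and $\lambda^*\lambda=|\lambda|^2$. The
\emph{trivial} twist is $G\times\bbC$.

Let $\CC=C^*_r(G,L)$ and $\DD=C(X)$. Elements of $\CC$ are continuous sections
of $L$, with $|a(x,y)|\le\norm a$, and they multiply as matrices. Restriction
to $X$ is a conditional expectation $E\colon\CC\to\DD$. For $y\in X$, let
$\HH_y$ be the Hilbert space direct sum of the fibres $L_{xy}$, as $x$ runs
over the class of $y$. The algebra $\CC$ acts on $\HH_y$ by
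\[
(a\xi)(x)=\sum_z a(x,z)\xi(z),
\]
and $\norm a$ is the supremum of the norms in these representations. If
$\delta_y\in\HH_y$ denotes $1\in L_{yy}$, then $a\delta_y$ is the column
$a(\cdot,y)$. In particular,
\begin{equation}\label{E:col}
y\longmapsto\norm{a\delta_y}^2=(a^*a)(y,y)\quad\text{is continuous on }X.
\end{equation}
We call a continuous section \emph{elementary} if it has compact support
contained in a bisection. Elementary sections normalize $\DD$, their norm is
the supremum norm, and they span the dense subalgebra of compactly supported
sections.

Two standard facts about $E$ will be needed, and we include the argument. We
write $h\to y$ when $h$ ranges over the functions in $\DD$ with $0\le h\le1$
and $h(y)=1$, and the support of $h$ shrinks to $y$. The first fact is that,
for $a\in\CC$,
\begin{equation}\label{E:loc}
\lim_{h\to y}\norm{h(a-Ea)h}=0
\qquad\text{and}\qquad
\lim_{h\to y}\norm{ah}=\norm{a\delta_y}.
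\end{equation}
The second is that $Ea$ is a norm limit of finite sums $\sum h_iah_i$, with
$0\le h_i\in\DD$ and $\sum h_i^2=1$. Indeed, sections $b$ with compact support
disjoint from $X$ are dense in $\ker E$. The support of such a $b$ is a compact
subset of $X\times X$ which misses the diagonal, so each point of $X$ has a
neighborhood $V$ such that $hbh=0$ for all $h$ supported in $V$. The maps
$a\mapsto hah$ and $a\mapsto\sum h_iah_i$ are contractive, and the latter fixes
$\DD$. This gives the first limit in \eqref{E:loc} and, with a partition of
unity, the second fact. The other limit in \eqref{E:loc} is obtained by
applying the first to $a^*a$.

\section{Triangular Subalgebras of \cstar diagonals}

\begin{definition}
A norm closed subalgebra $\AA$ of $\CC$ is \emph{triangular} if
$\AA\cap\AA^*=\DD$. Its \emph{spectrum} is the open set
\[
P=\{g\in G : a(g)\ne0\text{ for some }a\in\AA\},
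\]
with the topology inherited from $G$. We write $x\le y$ for $(x,y)\in P$. The
\emph{coordinate system} of $\AA$ is the bundle $L|_P$.
\end{definition}

The following lemma is well known; compare \cite{MQS,DP}.

\begin{lemma}\label{L:basic}
Let $\AA$ be triangular. Then $\AA$ contains every continuous section with
compact support in $P$, and $P$ is a partial order on $X$. The characters of
$\AA$ are exactly the maps $\chi_x(a)=a(x,x)$, for $x\in X$.
\end{lemma}

\begin{proof}
Let $a\in\AA$ and let $n$ be elementary. Then $nE(n^*a)$ is a limit of sums
$\sum(nh_in^*)ah_i$, and $nh_in^*\in\DD$, so $nE(n^*a)\in\AA$. This section is
elementary, and its value at $g$ is $|n(g)|^2a(g)$. Hence $P$ is covered by the
bisections $\{g:m(g)\ne0\}$, with $m\in\AA$ elementary. A continuous section
with compact support in such a set has the form $md$ with $d\in\DD$. A
partition of unity now gives the first assertion.

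Clearly $P$ is reflexive, and multiplying elementary sections shows that it is
transitive. An elementary section supported in the open set $P\cap P^{-1}$ lies
in $\AA\cap\AA^*$, so $P\cap P^{-1}=X$. Thus $P$ is a partial order, and it
follows that each $\chi_x$ is multiplicative on $\AA$. Any character $\chi$ of
$\AA$ agrees on $\DD$ with some $\chi_x$. Then
$\chi(a-Ea)=\chi(h(a-Ea)h)$ whenever $h(x)=1$, so $\chi=\chi_x$ by
\eqref{E:loc}.
\end{proof}

For $y\in X$, put
\[
\MM_y=\{\xi\in\HH_y : \xi(x)=0\text{ unless }x\le y\}.
\]
Since $P$ is transitive, this closed subspace is invariant under $\AA$. Since
$P$ is antisymmetric,
\begin{equation}\label{E:top}
(a\xi)(y)=\chi_y(a)\,\xi(y)\qquad(a\in\AA,\ \xi\in\MM_y).
\end{equation}
The next proof adapts the series construction of \cite[Theorems~7 and~10]{DHP}.
Since we need only one closed vector, no hypothesis on the order type of the
orbit is required.

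\begin{proposition}\label{P:closed}
Let $\AA$ be triangular and $y\in X$. Then $\delta_y$ is a closed vector for
$\AA$, and $\AA\delta_y=\MM_y$.
\end{proposition}

\begin{proof}
Suppose first that $\xi\in\MM_y$ has finite support $F$. Choose pairwise
disjoint open neighborhoods $V_x$ of the points $x\in F$. For each $x\in F$,
choose an elementary section $a_x$, supported in $P\cap r^{-1}(V_x)$, with
$a_x(x,y)=\xi(x)$ and $\norm{a_x}=|\xi(x)|$. By Lemma~\ref{L:basic},
$a=\sum a_x$ belongs to $\AA$. A bisection meets each column at most once, so
$a\delta_y=\xi$. Also $a_x^*a_z=0$ for $x\ne z$, whence
\[
\norm a^2=\Bigl\|\sum_{x\in F}a_x^*a_x\Bigr\|
\le\sum_{x\in F}|\xi(x)|^2=\norm\xi^2 .
\]

An arbitrary $\xi\in\MM_y$ can be written as $\sum_n\xi_n$, where the
$\xi_n\in\MM_y$ have finite support and $\sum_n\norm{\xi_n}<\infty$. Choose
$b_n\in\AA$ with $b_n\delta_y=\xi_n$ and $\norm{b_n}\le\norm{\xi_n}$. Then
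$\sum_nb_n$ converges in $\AA$ and sends $\delta_y$ to $\xi$.
\end{proof}

If $x\le y$ and $\lambda\in L_{xy}$, define $R_\lambda\colon\MM_x\to\MM_y$ by
$(R_\lambda\xi)(z)=\xi(z)\lambda$. This is an $\AA$-module map of norm
$|\lambda|$, and $R_\mu R_\lambda=R_{\lambda\mu}$. There are no other module
maps.

\begin{lemma}\label{L:hom}
Let $T\colon\MM_x\to\MM_y$ be an $\AA$-module map. If $x\le y$, then
$T=R_\lambda$ for a unique $\lambda\in L_{xy}$. Otherwise, $T=0$.
\end{lemma}

\begin{proof}
For $d\in\DD$ we have $d\,T\delta_x=d(x)T\delta_x$, so $T\delta_x$ is supported
in $\{x\}$. Thus $T\delta_x=R_\lambda\delta_x$ for a unique $\lambda$ if
$x\le y$, and $T\delta_x=0$ if not. By Proposition~\ref{P:closed}, $T$ is
determined by $T\delta_x$.
\end{proof}

Before comparing two algebras, we deal with boundedness. For limit algebras the
next result is in \cite{DHK}, and arguments of this kind were used for CSL
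algebras by Gilfeather and Moore \cite{GM}. Recall that the \emph{separating
space} $\fS$ of a linear map $\theta\colon Y\to Z$ between Banach spaces
consists of the limits of those convergent sequences $\theta(y_n)$ for which
$y_n\to0$. It is zero exactly when $\theta$ is bounded. We use the stability
lemma of Jewell and Sinclair \cite{JS}: if $T_n$ and $U_n$ are bounded
operators on $Y$ and $Z$ respectively, with $\theta T_n=U_n\theta$ for all $n$,
then the sequence of closed subspaces $\overline{U_1\cdots U_n\fS}$ is
eventually constant.

\begin{proposition}\label{P:auto}
Every algebraic isomorphism $\theta$ from a Banach algebra $\BB$ onto a
triangular algebra $\AA$ is bounded.
\end{proposition}

\begin{proof}
Let $O$ be the open set of points of $G$ at which some element of $\fS$ is
non-zero. Suppose that the open set $r(O)$ is infinite. It then contains a
sequence of pairwise disjoint non-empty open sets $V_n$. Choose $x_n\in V_n$
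and $d_n\in\DD$ with $d_n(x_n)=0$ and $d_n=1$ off $V_n$. Row $x_n$ of every
element of $\overline{d_1\cdots d_n\fS}$ is zero, while row $x_n$ of some
element of $d_1\cdots d_{n-1}\fS$ is not. This contradicts the stability lemma,
applied to left multiplication by $\theta^{-1}(d_n)$ and by $d_n$. So $r(O)$ is
finite. Using right multiplications, we find that $s(O)$ is finite too.

If $(x,y)\in O$, then $x$ and $y$ are therefore isolated points of $X$. Let
$e,f\in\DD$ be their characteristic functions. The space $e\AA f$ is one
dimensional, and hence so is $\theta^{-1}(e)\BB\theta^{-1}(f)$. It follows that
\[
b\longmapsto e\theta(b)f=\theta\bigl(\theta^{-1}(e)\,b\,\theta^{-1}(f)\bigr)
\]
is continuous. Thus $e\fS f=0$, contrary to $(x,y)\in O$. So $O$ is empty and
$\fS=0$.
\end{proof}

From now on $\AA'\subseteq C^*_r(G',L')$ is a second triangular algebra, and
the objects attached to it are marked with a prime.

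\begin{definition}
An \emph{isomorphism of coordinate systems} is a pair $(\gamma,c)$ such that
\begin{enumerate}
\item $\gamma\colon X\to X'$ is a homeomorphism, and $\gamma\times\gamma$
restricts to a homeomorphism of $P$ onto $P'$; and
\item $c\colon L|_P\to L'|_{P'}$ is a homeomorphism which maps $L_{xy}$
linearly onto $L'_{\gamma(x)\gamma(y)}$ and satisfies
$c(\lambda\mu)=c(\lambda)c(\mu)$.
\end{enumerate}
\end{definition}

Here is our main theorem.

\begin{theorem}\label{T:main}
Let $\theta\colon\AA\to\AA'$ be an algebraic isomorphism of triangular
algebras. Then $\theta$ and $\theta^{-1}$ are bounded, and $\theta$ induces an
isomorphism $(\gamma,c)$ of coordinate systems. Moreover,
$\chi'_{\gamma(x)}\circ\theta=\chi_x$ for all $x\in X$, and
\[
K^{-1}|\lambda|\le|c(\lambda)|\le K|\lambda|,
\qquad\text{where }K=\norm\theta\norm{\theta^{-1}}.
\]
\end{theorem}

Boundedness follows from Proposition~\ref{P:auto}. By Lemma~\ref{L:basic} and
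compactness, $x\mapsto\chi_x$ is a homeomorphism of $X$ onto the character
space of $\AA$, so the equation $\chi'_{\gamma(x)}\circ\theta=\chi_x$ defines a
homeomorphism $\gamma$. We use $\gamma$ to identify $X'$ with $X$. Thus $G$ and
$G'$ are relations on the same space, each with its own topology, and
\[
\theta(a)(x,x)=a(x,x)\qquad(a\in\AA,\ x\in X).
\]
Note that $\theta$ need not map $\DD$ into $\DD'$. It is nevertheless spatially
implemented on each $\MM_y$.

\begin{lemma}\label{L:spatial}
For each $y\in X$ there is a unique linear map $S_y\colon\MM_y\to\MM'_y$ such
that
\begin{equation}\label{E:S}
S_y(a\xi)=\theta(a)S_y\xi\quad\text{and}\quad(S_y\xi)(y)=\xi(y)
\qquad(a\in\AA,\ \xi\in\MM_y).
\end{equation}
It satisfies $\norm{S_y}\le\norm\theta$, and the corresponding map for
$\theta^{-1}$ is its inverse. Furthermore, $\theta(h)\delta'_y$ converges
weakly to $S_y\delta_y$ as $h\to y$.
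\end{lemma}

\begin{proof}
Let $\eta\in\MM'_y$ be a weak cluster point of the bounded net
$\theta(h)\delta'_y$, as $h\to y$. Then $\eta(y)=1$. For $a\in\AA$, the vector
$\theta(a)\eta$ is a weak cluster point of $\theta(ah)\delta'_y$, so
\eqref{E:loc} gives
\[
\norm{\theta(a)\eta}\le\norm\theta\norm{a\delta_y}.
\]
By Proposition~\ref{P:closed}, the formula $S_y(a\delta_y)=\theta(a)\eta$
defines an operator on all of $\MM_y$, of norm at most $\norm\theta$. The first
equation in \eqref{E:S} is immediate, and the second follows from
\eqref{E:top}.

Construct $S'_y\colon\MM'_y\to\MM_y$ in the same way from $\theta^{-1}$. If $S$
is any linear map satisfying \eqref{E:S}, then $S'_yS$ and $SS'_y$ are module
maps which preserve the coordinate at $y$. By Lemma~\ref{L:hom} they are
identity maps. So $S=(S'_y)^{-1}$, which proves uniqueness and invertibility.
In particular, $S_y\delta_y$ is the only cluster point of the net.
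\end{proof}

\subsubsection*{Proof of Theorem~\ref{T:main}}
The correspondence $T\mapsto S_yTS_x^{-1}$ is a linear bijection from the
$\AA$-module maps $\MM_x\to\MM_y$ onto the $\AA'$-module maps
$\MM'_x\to\MM'_y$. By Lemma~\ref{L:hom}, $P=P'$ as sets, and for $x\le y$ there
is a linear bijection $c\colon L_{xy}\to L'_{xy}$ determined by
\begin{equation}\label{E:c}
S_yR_\lambda=R_{c(\lambda)}S_x .
\end{equation}
Since $R_\mu R_\lambda=R_{\lambda\mu}$, the map $c$ is multiplicative. Taking
norms gives $|c(\lambda)|\le K|\lambda|$. The map induced by $\theta^{-1}$ is
$c^{-1}$, and this gives the other bound. So far we have recovered, by a
different route, an algebraic isomorphism of coordinate systems as in
\cite{DP}. It remains to prove that the two topologies on $P$ agree, and that
$c$ and $c^{-1}$ are continuous.

Fix $(x,y)\in P$. By Lemma~\ref{L:basic} there are elementary sections
$v\in\AA$ and $w\in\AA'$ such that
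\[
v(x,y)\ne0\quad\text{and}\quad w(x,y)=c(v(x,y)).
\]
The sets where $v$ and $w$ are non-zero are bisections of $G$ and of $G'$,
respectively. Hence there are continuous maps $\varphi$ and $\psi$ from an open
neighborhood of $y$ into $X$, with $\varphi(y)=\psi(y)=x$, such that
\[
v_z:=v(\varphi(z),z)\quad\text{and}\quad w_z:=w(\psi(z),z)
\]
are the unique non-zero entries in column $z$ of $v$ and of $w$. Thus
$v\delta_z=R_{v_z}\delta_{\varphi(z)}$ and
$w\delta'_z=R_{w_z}\delta'_{\psi(z)}$. We claim that $\varphi=\psi$ near $y$.

Apply Proposition~\ref{P:closed} to $\AA'$ to obtain $b_1,b_2\in\AA'$ with
\[
b_1\delta'_x=S_x\delta_x\quad\text{and}\quad b_2\delta'_y=S_y\delta_y .
\]
By \eqref{E:S}, $b_1(x,x)=b_2(y,y)=1$. Put $m=\theta(v)b_2-b_1w\in\AA'$. Using
\eqref{E:S} and \eqref{E:c}, we have
\[
m\delta'_y=S_y(v\delta_y)-R_{w_y}(b_1\delta'_x)
=S_yR_{v_y}\delta_x-R_{c(v_y)}S_x\delta_x=0 .
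\]
By \eqref{E:col}, $\norm{m\delta'_z}\to0$ as $z\to y$. Now write
$S_z^{-1}(m\delta'_z)=\alpha_z-\beta_z$, where, by \eqref{E:S} and \eqref{E:c}
again,
\begin{align*}
\alpha_z&=S_z^{-1}\bigl(\theta(v)b_2\delta'_z\bigr)
 =v\,S_z^{-1}(b_2\delta'_z),\\
\beta_z&=S_z^{-1}\bigl(b_1w\delta'_z\bigr)
 =S_z^{-1}R_{w_z}(b_1\delta'_{\psi(z)})
 =R_{c^{-1}(w_z)}S_{\psi(z)}^{-1}(b_1\delta'_{\psi(z)}).
\end{align*}
Since $\norm{S_z^{-1}}\le\norm{\theta^{-1}}$ for every $z$,
\begin{equation}\label{E:small}
\lim_{z\to y}\norm{\alpha_z-\beta_z}=0 .
\end{equation}
The only non-zero entry in row $\varphi(z)$ of $v$ is $v_z$. Also, $S_z^{-1}$
preserves the coordinate at $z$, and $S_{\psi(z)}^{-1}$ preserves the
coordinate at $\psi(z)$. Therefore
\begin{equation}\label{E:entries}
\alpha_z(\varphi(z))=b_2(z,z)\,v_z
\quad\text{and}\quad
\beta_z(\psi(z))=b_1(\psi(z),\psi(z))\,c^{-1}(w_z).
\end{equation}

As $z\to y$, the modulus of $\alpha_z(\varphi(z))$ tends to $|v_y|>0$. By
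\eqref{E:small}, $\beta_z(\varphi(z))\ne0$ for all $z$ near $y$. But $\beta_z$
lies in $R_{c^{-1}(w_z)}\MM_{\psi(z)}$, so it is supported in
$\{u:u\le\psi(z)\}$. We conclude that
\[
\varphi(z)\le\psi(z)\qquad\text{for all $z$ near $y$.}
\]
Since $v(x,y)=c^{-1}(w(x,y))$, the same argument applies to $\theta^{-1}$ with
$v$ and $w$ interchanged. It gives $\psi(z)\le\varphi(z)$ for all $z$ near $y$.
The claim follows by antisymmetry.

Consequently, for every sufficiently small open neighborhood $V$ of $y$,
\[
\{(\varphi(z),z):z\in V\}=\{(\psi(z),z):z\in V\}.
\]
The sets on the left form a neighborhood base at $(x,y)$ in $P$, and those on
the right form one in $P'$. As $(x,y)$ was arbitrary, the two topologies
coincide.

Finally, for $z$ near $y$ the two entries in \eqref{E:entries} lie in the same
fibre, and their difference tends to zero by \eqref{E:small}. The scalars
$b_2(z,z)$ and $b_1(\psi(z),\psi(z))$ tend to $1$, while $|v_z|$ and
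$|c^{-1}(w_z)|$ are bounded. Hence
\[
|c(v_z)-w_z|\le K\,|v_z-c^{-1}(w_z)|\longrightarrow0 .
\]
So $c(v_z)=f(z)w_z$, where $f(z)\to1=f(y)$. The sections $v$ and $w$ trivialize
the two bundles near $(x,y)$, and in these trivializations $c$ is
multiplication by $f$. Thus $c$ is continuous at each point of $L_{xy}$. It
follows that $c$ is continuous everywhere and, by symmetry, so is $c^{-1}$.
\qed

\section{Regular Algebras and TAF Algebras}

To rebuild an isomorphism from coordinates, we need to know that the
coordinates determine the algebra.

\begin{definition}
A triangular algebra $\AA$ is \emph{regular} if it is the closed span of the
elementary sections which it contains.
\end{definition}

By Lemma~\ref{L:basic}, this says that the continuous sections with compact
support in $P$ are dense in $\AA$. Regularity is automatic when $\CC$ is
separable and nuclear, by the spectral theorem for bimodules \cite{MS,MQS}.

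We first show that every isomorphism of regular algebras has a canonical
diagonal preserving part. We continue to identify $X'$ with $X$.

\begin{theorem}\label{T:diag}
Let $\theta\colon\AA\to\AA'$ be an algebraic isomorphism of regular triangular
algebras, and let $c$ be given by \eqref{E:c}. The formula
\[
\theta_0(a)(x,y)=c(a(x,y))\qquad((x,y)\in P)
\]
defines an isomorphism $\theta_0\colon\AA\to\AA'$, with $\theta_0(\DD)=\DD'$
and $\norm{\theta_0}\le\norm\theta^3$. If $\theta(\DD)=\DD'$, then
$\theta_0=\theta$.
\end{theorem}

\begin{proof}
Let $a\in\AA$ and $x\le y$. For $k\in\DD$, Lemma~\ref{L:spatial} shows that
$\theta(kah)\delta'_y$ converges weakly to $S_y(ka\delta_y)$ as $h\to y$. As
$k\to x$, the vector $ka\delta_y$ converges in norm to $R_{a(x,y)}\delta_x$. By
\eqref{E:c} and \eqref{E:S}, the coordinate of $S_yR_{a(x,y)}\delta_x$ at $x$
is $c(a(x,y))$. Hence
\begin{equation}\label{E:lim}
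c(a(x,y))=\lim_{k\to x}\,\lim_{h\to y}\,\theta(kah)(x,y).
\end{equation}

By Theorem~\ref{T:main}, $\theta_0$ is an isomorphism between the algebras of
compactly supported sections over $P$ and over $P'$, and it maps $\DD$ onto
$\DD'$. Let $a$ be such a section. Fix a point $o\in X$ and a finite subset $F$
of its $G'$-class. For $y\in F$, let $p_y$ be the projection of $\HH'_o$ onto
the summand $L'_{yo}$, and put $p=\sum_{y\in F}p_y$. Let $(h_y)_{y\in F}$ be
positive contractions in $\DD$ with disjoint supports and $h_y(y)=1$, and let
$(k_x)_{x\in F}$ be another such family. On $\HH'_o$, consider
\[
V=\sum_{y\in F}\theta(h_y)p_y\quad\text{and}\quad
W=\sum_{x\in F}p_x\theta(k_x).
\]
The operator $V$ is the average of
$\theta\bigl(\sum\epsilon_yh_y\bigr)\bigl(\sum\epsilon_yp_y\bigr)$ over all
choices of signs $\epsilon_y=\pm1$. So $\norm V\le\norm\theta$, and likewise
$\norm W\le\norm\theta$. Therefore
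\[
\Bigl\|\sum_{x,y\in F}p_x\,\theta(k_xah_y)\,p_y\Bigr\|
=\norm{W\theta(a)V}\le\norm\theta^3\norm a .
\]
Let each $h_y\to y$, and then let each $k_x\to x$. The terms with
$(x,y)\notin P$ are zero, so \eqref{E:lim} yields
$\norm{p\,\theta_0(a)p}\le\norm\theta^3\norm a$. Since $o$ and $F$ are
arbitrary, $\norm{\theta_0(a)}\le\norm\theta^3\norm a$.

Thus $\theta_0$ extends to $\AA$, and the extension is given by the same
formula. Its inverse is $(\theta^{-1})_0$. If $\theta(\DD)=\DD'$, then $\theta$
is the identity on $C(X)$, and the right side of \eqref{E:lim} is
$\theta(a)(x,y)$.
\end{proof}

\begin{remark}
By the uniqueness in Lemma~\ref{L:spatial}, the assignment
$\theta\mapsto\theta_0$ respects composition. So the automorphism group of a
regular triangular algebra is the semidirect product of the normal subgroup
acting trivially on the coordinate system by the subgroup preserving $\DD$.
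\end{remark}

The map $\theta_0$ need not be isometric, even in finite dimensions. To obtain
an isometry we pass to the generated \cstar algebras. Let $G_P\subseteq G$ be
the equivalence relation generated by $P$, and call $\AA$ \emph{directed} if
any two $G_P$-equivalent points have a common upper bound. If $\AA$ is
\emph{strongly maximal}, meaning that $\AA+\AA^*$ is dense in $\CC$, then
$G=P\cup P^{-1}$, so $\AA$ is directed.

\begin{theorem}\label{T:iso}
Let $\AA$ and $\AA'$ be regular triangular algebras. Assume either that both
twists are trivial or that $\AA$ is directed. Then the following are
equivalent.
\begin{enumerate}
\item $\AA$ and $\AA'$ are algebraically isomorphic.
\item The coordinate systems of $\AA$ and $\AA'$ are isomorphic.
\item There is a $*$-isomorphism of $C^*(\AA)$ onto $C^*(\AA')$ which maps
$\AA$ onto $\AA'$.
\item $\AA$ and $\AA'$ are isometrically isomorphic.
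\end{enumerate}
\end{theorem}

\begin{proof}
($1\Rightarrow2$) This is Theorem~\ref{T:main}.

($2\Rightarrow3$) Let $(\gamma,c)$ be an isomorphism of coordinate systems, and
use $\gamma$ to identify $X'$ with $X$ and $P'$ with $P$. The relation $G_P$ is
the union of the products $U_1^{\pm1}\cdots U_n^{\pm1}$, where the $U_i$ are
bisections contained in $P$. Each product is a bisection both of $G$ and of
$G'$, and in either topology $s$ maps it homeomorphically onto an open subset
of $X$. So $G_P$ is an open subgroupoid of $G$ and of $G'$, and it inherits the
same topology from each.

At each point of $G_P$, some product of elementary sections from
$\AA\cup\AA^*$ is non-zero. As in Lemma~\ref{L:basic}, $C^*(\AA)$ therefore
contains all continuous sections with compact support in $G_P$, and by
regularity they are dense in it. Under the action of these sections, $\HH_y$
splits into a direct sum indexed by the $G_P$-classes within the $G$-class of
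$y$. Right multiplication by a unit vector of $L$ identifies each summand with
a regular representation of $(G_P,L|_{G_P})$. Hence
$C^*(\AA)=C^*_r(G_P,L|_{G_P})$, and similarly
$C^*(\AA')=C^*_r(G_P,L'|_{G_P})$. Any isomorphism of these two twists over the
identity of $G_P$ gives a $*$-isomorphism which preserves supports, and so maps
$\AA$ onto $\AA'$. If both twists are trivial, the identity will do.

Suppose that $\AA$ is directed. The ratio $|c(\lambda)|/|\lambda|$ is a
continuous, positive, multiplicative function on $P$. After dividing by it, we
may assume that $c$ is isometric on fibres. Given $(x,y)\in G_P$, choose $z$
with $x,y\le z$ and a unit vector $\mu\in L_{yz}$. Each element of $L_{xy}$ is
uniquely of the form $\lambda\mu^*$ with $\lambda\in L_{xz}$, and we set
\[
\tilde c(\lambda\mu^*)=c(\lambda)c(\mu)^* .
\]
For fixed $z$, this does not depend on $\mu$. If $z\le z_1$ and
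$\nu\in L_{zz_1}$ is a unit vector, then
$\lambda\mu^*=(\lambda\nu)(\mu\nu)^*$ and
$c(\lambda\nu)c(\mu\nu)^*=c(\lambda)c(\mu)^*$. Any two choices of $z$ have a
common upper bound, so $\tilde c$ is well defined. It extends $c$, is linear
and isometric on fibres, and preserves the involution. It is multiplicative, as
one sees by taking a common upper bound for three points and using
$(\lambda\mu^*)(\mu\nu^*)=\lambda\nu^*$. Finally, $\tilde c$ sends every
product of elementary sections from $\AA\cup\AA^*$ to a continuous section.
These products trivialize $L|_{G_P}$ locally, so $\tilde c$ is a homeomorphism.

($3\Rightarrow4$) and ($4\Rightarrow1$) are clear.
\end{proof}

When the twists are trivial, condition (2) simply says that the spectra are
isomorphic as topological relations. Now let $\AA$ be a TAF algebra, that is, a
triangular subalgebra of an AF \cstar algebra whose diagonal is the canonical
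masa of a system of matrix units. The graphs of the matrix units are compact
bisections which cover an AF equivalence relation $G$. The twist is trivial,
and $\AA$ is the closed span of the matrix units it contains \cite{PPW,Pow92}.
We obtain the solution to Power's problem.

\begin{corollary}\label{C:TAF}
Two TAF algebras are algebraically isomorphic if, and only if, they are
isometrically isomorphic. The spectrum is a complete invariant for algebraic
isomorphism of TAF algebras.
\end{corollary}

\begin{proof}
For unital algebras this is Theorem~\ref{T:iso}. Otherwise, adjoin identities.
This replaces $X$ by its one point compactification and adds the single point
$(\infty,\infty)$ to $G$ and to $P$. An algebraic isomorphism extends to the
unitizations, and the induced map $\gamma$ fixes $\infty$, since the original
algebra is the kernel of $\chi_\infty$. Conversely, an isomorphism of spectra
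extends to one fixing $\infty$. The $*$-isomorphism constructed from it in
Theorem~\ref{T:iso} then maps $\ker\chi_\infty$ onto $\ker\chi'_\infty$.
\end{proof}

For an application outside the AF setting, let a discrete group $\Gamma$ act
freely on a compact Hausdorff space $X$, and let $\Sigma\subseteq\Gamma$ be a
subsemigroup with $\Sigma\cap\Sigma^{-1}=\{1\}$. Write $\AA(X,\Sigma)$ for the
closed span of the spaces $C(X)u_g$, $g\in\Sigma$, in the reduced crossed
product. This is a regular triangular algebra with trivial twist, and its
spectrum is $\{(gx,x):g\in\Sigma,\ x\in X\}$, topologized as $\Sigma\times X$.
For $\Sigma=\bbZ_+$, algebraic isomorphisms were studied by Arveson and
Josephson \cite{AJ}, and Davidson and Katsoulis \cite{DK} completed the
classification with no freeness assumption. For arbitrary groups,
Theorem~\ref{T:iso} reads as follows.

\begin{corollary}
For free actions as above, the following are equivalent.
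\begin{enumerate}
\item $\AA(X,\Sigma)$ and $\AA(X',\Sigma')$ are algebraically isomorphic.
\item They are completely isometrically isomorphic.
\item There are a homeomorphism $\gamma\colon X\to X'$ and continuous maps
$\kappa\colon\Sigma\times X\to\Sigma'$ and
$\kappa'\colon\Sigma'\times X'\to\Sigma$ such that
\[
\gamma(gx)=\kappa(g,x)\gamma(x)\quad\text{and}\quad
\gamma^{-1}(g'x')=\kappa'(g',x')\gamma^{-1}(x').
\]
\end{enumerate}
\end{corollary}

We finish by showing that the hypothesis of Theorem~\ref{T:iso} cannot simply
be omitted. When $\AA$ has few non-zero products, its multiplication may fail
to detect a twist which its norm detects.

\begin{proposition}
There are two regular triangular subalgebras of separable, nuclear
\cstar diagonals which are algebraically isomorphic but not isometrically
isomorphic.
\end{proposition}

\begin{proof}
Let $\Gamma=\bbZ_2\times\bbZ_2$ act freely on $Y=S^2\times S^2$, its generators
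$g_1$ and $g_2$ being the antipodal maps of the two factors. Let $\BB$ be the
crossed product $C(Y)\rtimes\Gamma$, with canonical unitaries $u_g$. Let $\BB'$
be the crossed product twisted by the cocycle
$((i,j),(k,l))\mapsto(-1)^{jk}$. Its canonical unitaries satisfy
$u'_{g_1}u'_{g_2}=-u'_{g_2}u'_{g_1}$. Both $M_2(\BB)$ and $M_2(\BB')$ arise
from twists over the equivalence relation $G$ on $X=Y\times\{1,2\}$ whose
classes are the sets $\Gamma y\times\{1,2\}$. The algebras
\[
\AA=\begin{bmatrix}C(Y)&\BB\\0&C(Y)\end{bmatrix}
\quad\text{and}\quad
\AA'=\begin{bmatrix}C(Y)&\BB'\\0&C(Y)\end{bmatrix}
\]
are regular and triangular. They are algebraically isomorphic, because
$\sum f_gu_g\mapsto\sum f_gu'_g$ is an isomorphism of $C(Y)$-bimodules.

Suppose that $\theta\colon\AA\to\AA'$ is an isometric isomorphism. The
unitaries of $\DD$ are the invertible elements $d\in\AA$ with
$\norm d=\norm{d^{-1}}=1$, so $\theta(\DD)=\DD'$. By Theorems~\ref{T:main}
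and~\ref{T:diag}, with $K=1$, the map $\gamma$ permutes the $G$-classes and
$|\theta(a)(\gamma(x),\gamma(y))|=|a(x,y)|$ for $a\in\AA$ and $(x,y)\in P$.
The norm of the matrix of $a$ over a $G$-class is the infimum of $\norm{da}$,
taken over those $d\in\DD$ which are constant on classes and equal to $1$ on
the given class. So $\theta$ preserves these local norms as well.

Let $a\in\AA$ have upper right entry $\sum_gu_g$ and all other entries zero,
and let $b\in\BB'$ be the upper right entry of $\theta(a)$. The other entries
of $\theta(a)$ are zero. Over each $\Gamma$-orbit, $\sum_gu_g$ is the
$4\times4$ matrix of ones. Hence, over each orbit, $b$ is a $4\times4$ matrix
with unimodular entries and norm $4$. Its Hilbert--Schmidt norm is also $4$, so
it has rank one. Therefore $q=bb^*/4$ is, over each orbit, a positive rank one
matrix with unimodular entries, and so $q(x,y)q(y,z)=q(x,z)$. If we write
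$q=\sum q_gu'_g$, this says that the functions $q_g\in C(Y)$ are unimodular and
that $g\mapsto q_gu'_g$ is a homomorphism. In particular, $q_{g_1}u'_{g_1}$ and
$q_{g_2}u'_{g_2}$ commute, so
\[
q_{g_1}\cdot(q_{g_2}\circ g_1)=-\,q_{g_2}\cdot(q_{g_1}\circ g_2).
\]
As $Y$ is simply connected, $q_{g_j}=e^{if_j}$ for continuous real functions
$f_1$ and $f_2$. The function
\[
f_1-f_1\circ g_2+f_2\circ g_1-f_2
\]
takes values in $\pi+2\pi\bbZ$, so it is a non-zero constant. But its sum over
any $\Gamma$-orbit is zero. This contradiction completes the proof.
\end{proof}

\end{document}
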